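# A short proof of the diffusion phenomenon for waves with space-dependent damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sobajima and Wakasugi proved that solutions of $u_{tt}-\Delta u+a(x)u_t=0$ in an exterior domain, with $a(x)\sim a_0|x|^{-\alpha}$ and $0\le\alpha<1$, approach solutions of $a v_t=\Delta v$ at an explicit rate. We give a short, self-contained proof. It uses Nash's argument, Duhamel's formula and one energy inequality, and it needs no prior decay estimate for the wave. It also removes the $\varepsilon$-loss in the rate, as well as all symmetry and smoothness assumptions on the damping and the domain.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be open, $N\ge2$, and consider

$$
u_{tt}-\Delta u+a(x)u_t=0,\qquad u|_{\partial\Omega}=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1). \tag{1}
$$

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. We assume only that $a$ is measurable and that

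$$
a_1\langle x\rangle^{-\alpha}\le a(x)\le a_2\langle x\rangle^{-\alpha}\quad\text{on }\Omega,\qquad a_1,a_2>0,\quad 0\le\alpha<1. \tag{2}
$$

Set

$$
\gamma=\frac{N-\alpha}{2(2-\alpha)},\qquad \theta=\frac{\alpha}{2-\alpha},\qquad \kappa=1-\theta=\frac{2-2\alpha}{2-\alpha}>0 .
$$

Let $d\mu=a\,dx$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega,\mu)$, and $\|f\|=\|f\|_2=\|\sqrt a f\|_{L^2}$. The subscripts $L^p$ and $H^k$ refer to Lebesgue measure.

Let $A=-a^{-1}\Delta$ be the nonnegative self-adjoint operator in $L^2(\mu)$ associated with the closure of the form $\int|\nabla f|^2dx$ on $C_c^\infty(\Omega)$. Denote its form domain by $V$. The heat flow to be compared with $u$ is

$$
v(t)=e^{-tA}(u_0+a^{-1}u_1).
$$

**Theorem.** *Assume (2). Let $u_0,u_1\in H^1_0(\Omega)$ vanish for $|x|>R$, and suppose that*

$$
D:=\|u_0\|_{H^1}+\|\Delta u_0\|_{L^2}+\|u_1\|_{H^1}<\infty .
$$

*There is $C=C(N,\alpha,a_1,a_2,R)$ such that, for all $t\ge1$,*

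$$
\|u(t)\|\le C\,t^{-\gamma}D,\qquad \|u(t)-v(t)\|\le C\,t^{-\gamma-\kappa}D .
$$

### Previous results

Wakasugi [W] proved the diffusion phenomenon for $\Omega=\mathbb R^N$ and $a=\langle x\rangle^{-\alpha}$. The main theorem of Sobajima and Wakasugi [SW1, Theorem 1.1] is the estimate

$$
\|u(t)-v(t)\|\le C_\varepsilon(1+t)^{-\gamma-\kappa+\varepsilon}\|(u_0,u_1)\|_{H^2\times H^1}\qquad(t\ge1,\ \varepsilon>0). \tag{3}
$$

There $\Omega$ is a smooth exterior domain, and $a$ is positive, radial and $C^2$, with $|x|^\alpha a(x)\to a_0>0$. The data are compatible $H^3\times H^2$ data with bounded support. These hypotheses imply ours, our $A$ is the operator $-L_*$ of [SW1], and $D\le C\|(u_0,u_1)\|_{H^2\times H^1}$. **So the Theorem contains (3), even with $\varepsilon=0$.**

The same authors later gave other proofs.

- The shorter argument in [SW2] removes radial symmetry. It obtains $\kappa/2$ in place of $\kappa$, and it imports the heat estimates and energy identities of [SW1].
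- The paper [SW3] obtains the full exponent in (3), with $\varepsilon>0$, for continuous positive $a$ with $|x|^\alpha a\to a_0$. It also allows polynomially decaying data, which we do not consider.
- The paper [SW4] develops the method of [SW3] into higher-order expansions.

For damping bounded away from zero, see Radu, Todorova and Yordanov [RTY] and Nishiyama [Ny]. I have not been able to consult the related paper [S], and the comparisons here do not cover it.

### What is new

The proofs in [SW1–SW3] first establish almost optimal decay of the wave by a weighted energy method, following Todorova and Yordanov [TY2]. This is their main step. The decay exponent is determined by the constants in the weight, so the weight must be adapted precisely to $a$. It is built from an exact or approximate solution of the Poisson equation with source $a$, and in [SW3] also from Kummer functions. The multipliers $u_t$ and $u$ are then balanced using a sharp weighted Hardy inequality or a supersolution.

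We omit this step. An elementary inequality (Lemma 3) bounds weighted norms of $u$, $u_t$ and $u_{tt}$ by $\|u\|$, whatever the decay of $\|u\|$ may be. Duhamel's formula then gives

$$
t^\gamma\|u(t)-v(t)\|\le C\,t^{-\kappa}\Big(D+\sup_{s\le t}(1+s)^\gamma\|u(s)\|\Big).
$$

Since $\kappa>0$, the supremum can be absorbed, and both assertions follow at once. The proof needs no Poisson equation, special function, sharp constant or second multiplier. This is why (2) suffices and why no $\varepsilon$ is lost.

Several ingredients are classical. Lemma 1 is Nash's argument [Na], applied to an inequality of Caffarelli–Kohn–Nirenberg type [CKN] that we prove directly for all $N\ge2$. Lemma 2 is a variant of the Duhamel splitting in [W, SW1]. The exponential weight goes back to [TY1, I, Ni]. The idea of combining Nash-type heat decay with faster decay of time derivatives appears in [RTY].

### Conventions and standard facts

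The notation $X\lesssim Y$ means $X\le CY$ with $C=C(N,\alpha,a_1,a_2,R)$. A *strong solution* is a solution in $C^2([0,\infty);L^2)\cap C^1([0,\infty);H_0^1)$.

We use the spectral theorem, the Sobolev inequality $\|h\|_{L^{N/(N-1)}}\le C_N\|\nabla h\|_{L^1}$ for $h\in C_c^\infty(\mathbb R^N)$, and the basic well-posedness of (1). That is, data as in the Theorem give a unique strong solution, its energy $\int(u_t^2+|\nabla u|^2)dx$ is nonincreasing, and it vanishes for $|x|>R+t$. No result from the papers cited above is used.

## 2. The heat flow

**Lemma 1.** *For $f\in L^1(\mu)\cap L^2(\mu)$, $t>0$ and $k=0,1,2$,*

$$
\|A^ke^{-tA}f\|\lesssim t^{-\gamma-k}\|f\|_1 .
$$

*Proof.* We first prove a Nash inequality. For $f\in C_c^\infty(\Omega)$ put

$$
h=\langle x\rangle^{-\alpha/2}f^2,\qquad Q=\int\langle x\rangle^{-\alpha/2}|f||\nabla f|\,dx\lesssim\|f\|\,\|\nabla f\|_{L^2}.
$$

We have $\operatorname{div}(x\langle x\rangle^{-1-\alpha/2})\ge\frac12\langle x\rangle^{-1-\alpha/2}$. Multiplying by $f^2$ and integrating by parts gives $\int h\langle x\rangle^{-1}dx\le4Q$. Hence $\|\nabla h\|_{L^1}\lesssim Q$, and so $\|h\|_{L^{N/(N-1)}}\lesssim Q$.

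Let $p=\frac{4\gamma}{4\gamma-1}\in(1,2]$ and $\sigma=\alpha(1-\frac p2)\in[0,1)$. Then $p=\sigma+(1-\sigma)\frac N{N-1}$, and Hölder's inequality gives

$$
\int\langle x\rangle^{-\alpha}|f|^{2p}dx=\int\big(h\langle x\rangle^{-1}\big)^{\sigma}\big(h^{\frac N{N-1}}\big)^{1-\sigma}dx\lesssim Q^p .
$$

Thus $\|f\|_{2p}^2\lesssim\|f\|\,\|\nabla f\|_{L^2}$, and by density this holds on $V$. Combining it with Hölder's inequality $\|f\|^{1+4\gamma}\le\|f\|_1\|f\|_{2p}^{4\gamma}$ yields

$$
\|f\|^{1+2\gamma}\lesssim\|f\|_1\,\|\nabla f\|_{L^2}^{2\gamma}\qquad(f\in V\cap L^1(\mu)). \tag{4}
$$

Now let $f\ne0$ be as in the lemma, and put $\phi(t)=e^{-tA}f$. For $\delta>0$ let $j(r)=\sqrt{r^2+\delta^2}-\delta$. For $t>0$ we have $j'(\phi)\in V$, so

$$
\frac d{dt}\int j(\phi)\,d\mu=-\int j''(\phi)|\nabla\phi|^2dx\le0 .
$$

Hence $\int j(\phi(t))\,d\mu\le\|f\|_1$, and letting $\delta\to0$ gives $\|\phi(t)\|_1\le\|f\|_1$. By (4), the function $y=\|\phi\|^2$ satisfies

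$$
y'=-2\|\nabla\phi\|_{L^2}^2\le-c\,\|f\|_1^{-1/\gamma}\,y^{1+1/(2\gamma)} .
$$

So $(y^{-1/(2\gamma)})'\gtrsim\|f\|_1^{-1/\gamma}$, and integration proves the case $k=0$. The other cases follow because $A^ke^{-tA/2}$ has norm $\lesssim t^{-k}$ on $L^2(\mu)$. ∎

## 3. Duhamel's formula

**Lemma 2.** *For $u$ as in the Theorem and $t>0$,*

$$
\|u(t)-v(t)\|\lesssim t^{-\gamma-1}D+t^{-\gamma-2}\int_0^t\|a^{-1}u(s)\|_1\,ds+\int_{t/3}^t\|a^{-1}u_{tt}(s)\|\,ds .
$$

*Proof.* On bounded time intervals $u$ has bounded support. Therefore $g=a^{-1}u$ belongs to $C^2([0,\infty);L^2(\mu))$, $u$ is continuous with values in the domain of $A$, and (1) reads $u'+Au=-g''$. Hence

$$
u(t)=e^{-tA}u_0-\int_0^te^{-(t-s)A}g''(s)\,ds .
$$

Fix a smooth function $\eta:[0,1]\to[0,1]$ equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac23,1]$. Put $K(s)=\eta(s/t)e^{-(t-s)A}$. Two integrations by parts give

$$
\int_0^tKg''\,ds=-e^{-tA}g'(0)+Ae^{-tA}g(0)+\int_0^tK''g\,ds .
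$$

Since $g'(0)=a^{-1}u_1$, we obtain

$$
v(t)-u(t)=Ae^{-tA}g(0)+\int_0^tK''g\,ds+\int_{t/3}^t\big(1-\eta(s/t)\big)e^{-(t-s)A}g''\,ds .
$$

For the first term, use Lemma 1 and $\|g(0)\|_1=\|u_0\|_{L^1}\lesssim D$. For the second, note that

$$
K''=(t^{-2}\eta''+2t^{-1}\eta'A+\eta A^2)e^{-(t-s)A}
$$

vanishes unless $t-s\ge t/3$. So Lemma 1 gives $\|K''g\|\lesssim t^{-\gamma-2}\|g\|_1$. For the third, use that $e^{-(t-s)A}$ is a contraction on $L^2(\mu)$. ∎

## 4. The energy inequality

Fix $T\ge R+2$ with $a_1T^{1-\alpha}\ge16(\gamma+2)$, and define

$$
\tau=T+t,\qquad \psi(x,t)=\frac{a_1\langle x\rangle^{2-\alpha}}{4\tau},\qquad \|f\|_\psi^2=\int e^{\psi}f^2\,d\mu .
$$

Inside time integrals, $\tau$ and $\psi$ are evaluated at the integration variable. From (2) and the choice of $T$,

$$
\psi_t=-\psi/\tau,\qquad |\nabla\psi|^2\le a|\psi_t|,\qquad a\tau\ge16(\gamma+2)\ \text{ if }|x|\le R+1+t . \tag{5}
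$$

Also $a^{-1}\lesssim(\tau\psi)^\theta\lesssim\tau^\theta e^{\psi/2}$. By scaling, it follows that

$$
\int a^{-1}e^{-\psi}dx\lesssim\tau^\theta\int e^{-\psi/2}dx\lesssim\tau^{\theta+N/(2-\alpha)}=\tau^{2\gamma+2\theta}.
$$

These two bounds and the Cauchy–Schwarz inequality give

$$
\|a^{-1}f\|\lesssim\tau^\theta\|f\|_\psi,\qquad \|a^{-1}f\|_1\lesssim\tau^{\gamma+\theta}\|f\|_\psi . \tag{6}
$$

The point of the next lemma is that its last integral contains neither a derivative nor the weight $e^\psi$.

**Lemma 3.** *Let $1\le m\le\gamma+2$, and let $U$ be $u$ or $u_t$. Then, for all $t\ge0$,*

$$
\int_0^t\Big(\tau^{2m-2}\|U\|_\psi^2+\tau^{2m}\|U_t\|_\psi^2\Big)ds\lesssim\|U(0)\|_{H^1}^2+\|U_t(0)\|_{L^2}^2+\int_0^t\tau^{2m-2}\|U\|^2ds .
$$

*Proof.* We prove this for every strong solution $U$ that vanishes for $|x|>R+1+t$. This covers $u$ and its difference quotients $(u(\cdot+h)-u)/h$, $0<h\le1$. The quotients converge to $u_t$ in $C^1([0,t];L^2)\cap C([0,t];H^1_0)$, so the case $U=u_t$ follows.

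Put $w=\tau^mU$ and $z=w/\tau$. Then

$$
w_{tt}-\Delta w+aw_t=F:=\frac{2m}\tau w_t+m\Big(a-\frac{m+1}\tau\Big)z .
$$

On the support of $U$ we have $a\tau\ge16m$ by (5). Hence $|F|\le a(\frac18|w_t|+m|z|)$, and so

$$
2Fw_t\le a\big(\tfrac12w_t^2+4m^2z^2\big).
$$

Let $E=\int e^\psi(w_t^2+|\nabla w|^2)\,dx$. Testing the equation with $2e^\psi w_t\in H_0^1$ gives

$$
E'=\int e^\psi\Big[\psi_t\big(w_t^2+|\nabla w|^2\big)-2w_t\nabla\psi\cdot\nabla w-2aw_t^2+2Fw_t\Big]dx .
$$

By (5), $\psi_t\le0$ and $2|w_t\nabla\psi\cdot\nabla w|\le aw_t^2+|\psi_t||\nabla w|^2$. Therefore

$$
E'\le\int e^\psi\big(-\tfrac12w_t^2+4m^2z^2\big)\,d\mu . \tag{7}
$$

Direct differentiation, without using the equation, gives

$$
\frac d{dt}\frac{\|w\|_\psi^2}{\tau}=\int e^\psi\big(2zw_t-(1+\psi)z^2\big)\,d\mu\le\int e^\psi\big(w_t^2-\psi z^2\big)\,d\mu . \tag{8}
$$

Let $G=4E+\|w\|_\psi^2/\tau\ge0$. By (7) and (8),

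$$
G'+\|w_t\|_\psi^2+\|z\|_\psi^2\le\int e^\psi\big(1+16m^2-\psi\big)z^2\,d\mu\le e^{16m^2}\|z\|^2 .
$$

The last step, which removes the weight, is the inequality $1+r\le e^r$ with $r=16m^2-\psi$.

Now integrate in time. The lemma follows because $z=\tau^{m-1}U$, $\ \tau^mU_t=w_t-mz$, and $G(0)\lesssim\|U(0)\|_{H^1}^2+\|U_t(0)\|_{L^2}^2$. ∎

## 5. Proof of the Theorem

Define the finite, nondecreasing function

$$
M(t)=D+\sup_{0\le s\le t}(T+s)^\gamma\|u(s)\| .
$$

Let $t\ge1$. Apply Lemma 3 to $u$ with $m=\gamma+1$, and then to $u_t$ with $m=\gamma+2$. The first application controls the last integral in the second. The initial terms are $\lesssim D^2$, since $u_{tt}(0)=\Delta u_0-au_1$. Thus, for $k=0,1,2$,

$$
\int_0^t\tau^{2\gamma+2k}\|\partial_t^ku\|_\psi^2\,ds\lesssim D^2+\int_0^t\tau^{2\gamma}\|u\|^2ds\lesssim tM(t)^2 .
$$

By the Cauchy–Schwarz inequality,

$$
\int_0^t\tau^{\gamma+k}\|\partial_t^ku\|_\psi\,ds\lesssim tM(t)\qquad(k=0,1,2). \tag{9}
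$$

Insert (6) into Lemma 2. We have $\tau\lesssim t$ on $[0,t]$ and $\tau\ge t/3$ on $[t/3,t]$, so (9) gives

$$
\begin{aligned}
\|u(t)-v(t)\|&\lesssim t^{-\gamma-1}D+t^{-\gamma-2+\theta}\int_0^t\big(\tau^\gamma\|u\|_\psi+\tau^{\gamma+2}\|u_{tt}\|_\psi\big)ds\\
&\lesssim t^{-\gamma-\kappa}M(t).
\end{aligned}\tag{10}
$$

It remains to show that $M(t)\lesssim D$. By Lemma 1, $\|v(t)\|\lesssim t^{-\gamma}\|au_0+u_1\|_{L^1}\lesssim t^{-\gamma}D$. Together with (10), this gives a constant $C_1$ such that

$$
(T+s)^\gamma\|u(s)\|\le C_1D+C_1s^{-\kappa}M(s)\qquad(s\ge1).
$$

Choose $t_1\ge1$ with $C_1t_1^{-\kappa}\le\frac12$. Since the energy is nonincreasing, $\|u_t\|_{L^2}\le D$, and so $\|u(s)\|\lesssim D$ for $s\le t_1$. Taking the supremum over $s\le t$ gives

$$
M(t)\le CD+\tfrac12M(t).
$$

Hence $M(t)\lesssim D$. This is the first assertion of the Theorem, and (10) is now the second. ∎

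## 6. A supplement: finite-energy data

The proof of (3) is complete. An averaging argument shows that the extra derivative on the data is also unnecessary.

**Corollary.** *The Theorem holds for all $(u_0,u_1)\in H_0^1\times L^2$ vanishing for $|x|>R$, with $D$ replaced by $D_0=\|u_0\|_{H^1}+\|u_1\|_{L^2}$.*

*Proof.* Let $u\in C([0,\infty);H^1_0)\cap C^1([0,\infty);L^2)$ be the solution, and set

$$
\bar u(t)=\int_0^1u(t+s)\,ds,\qquad W(t)=\int_0^1(1-s)\,u(t+s)\,ds .
$$

Then $\bar u_t=u(\cdot+1)-u$ and $W_t=\bar u-u$. So $\bar u$ and $W$ are strong solutions whose data vanish for $|x|>R+1$. By the energy inequality and the equation, both have $D\lesssim D_0$.

Let $\bar v$ be the heat flow associated with $\bar u$. Since $W_t+a^{-1}W_{tt}=-AW$, we have

$$
u-v=(\bar u-\bar v)-W_t-Ae^{-tA}W(0).
$$

The first term has norm $\lesssim t^{-\gamma-\kappa}D_0$ by the Theorem. The last has norm $\lesssim t^{-\gamma-1}D_0$ by Lemma 1. For the middle term, (9) applied to $W$ gives

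$$
\|W_t(t)\|\le\frac2t\int_{t/2}^t\|W_t\|\,ds+\int_{t/2}^t\|W_{tt}\|\,ds\lesssim t^{-\gamma-1}D_0 .
$$

As $\kappa\le1$, this proves the bound on $u-v$. The bound on $u$ then follows from Lemma 1. ∎
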